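\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\calclayout
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\bR{\mathbb{R}}
\def\rd{\bR^d}
\def\rdd{\bR^{2d}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\def\cF{\mathcal{F}}
\def\cB{\mathcal{B}}
\def\cH{\mathcal{H}}
\def\Sp{\mathrm{Sp}(d,\bR)}
\def\SR{\mathrm{U}(2d,\bR)}
\def\dist{\operatorname{dist}}
\def\diag{\operatorname{diag}}

\begin{document}

\title[Optimal decay for the Gabor matrix of metaplectic operators]{Optimal windows and optimal decay for the Gabor matrix of metaplectic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cordero, Nicola and Trapasso proved a bound for the Gabor matrix of metaplectic operators that is uniform over the symplectic group and displays dispersion, spreading and sparsity together. We determine exactly which windows produce a given rate of decay in such a bound. For polynomial rates of order greater than the dimension, and for exponential rates up to the Gaussian one, the matrix decays at a given rate away from the graph of the symplectic map if and only if all metaplectic rotations of the windows decay at that rate. Not even a polynomial factor is lost. We also find the optimal exponents for windows in Gelfand--Shilov classes and in modulation spaces. The Gaussian case contains the endpoint of Vemuri's conjecture on the harmonic oscillator in every dimension.
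\end{abstract}
\maketitle

\section{Introduction and discussion of the results}

A wave packet is a function that occupies a small region of phase space. From one such function $g$, the \emph{window}, we obtain a packet centred at any $z=(x,\xi)\in\rdd$ by setting $\pi(z)g(y)=e^{2\pi i y\cdot\xi}g(y-x)$. A function $f$ is then described by its short-time Fourier transform $V_gf(z)=\la f,\pi(z)g\ra$, and an operator $A$ by its \emph{Gabor matrix} $\la A\pi(z)g,\pi(w)\gamma\ra$, where $\gamma$ is a second window \cite{Gro}.

The free Schr\"odinger propagator shows what a good estimate for this matrix should contain. A packet follows the classical flow (sparsity), becomes wider (spreading) and loses amplitude (dispersion). The same happens for every quadratic Hamiltonian, whose propagators are metaplectic operators $\mu(S)$, $S\in\Sp$. We therefore study
\[ K_S(w,z)=\la\mu(S)\pi(z)g,\pi(w)\gamma\ra \]
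uniformly in $S$. Write an Euler decomposition of $S$ as
\[ S=U^\top DV,\qquad D=\Sigma\oplus\Sigma^{-1},\qquad \Sigma=\diag(\sigma_1,\dots,\sigma_d),\quad \sigma_1\ge\dots\ge\sigma_d\ge1, \]
with $U,V$ in the group $\SR$ of symplectic rotations, and let $D'=\Sigma^{-1}\oplus I$. Cordero, Nicola and Trapasso \cite[Theorem 1.1]{CNT} proved that, for Schwartz windows and every $N$,
\begin{equation}\label{old}
|K_S(w,z)|\le C(\det\Sigma)^{-1/2}\bigl(1+|D'U(w-Sz)|\bigr)^{-N},
\end{equation}
with $C$ independent of $S$. The dispersive factor goes back to \cite{Cauli}. Versions of \eqref{old} are known for windows in modulation spaces \cite[Theorem 1.2]{CNT}, for Gelfand--Shilov windows \cite{CGPT,Corr}, and for semigroups with quadratic generators \cite{Tra}. These results give sufficient conditions on the windows, and the quantitative ones lose part of the assumed decay. Our aim is a necessary and sufficient condition.

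We measure the distance from the classical trajectory by
\[ \rho_S(\zeta)=|(I+SS^\top)^{-1/2}\zeta|,\qquad\zeta\in\rdd. \]
Then $\rho_S(w-Sz)$ is the Euclidean distance in $\bR^{4d}$ from $(z,w)$ to the graph of $S$, and
\begin{equation}\label{comp}
2^{-1/2}|D'U\zeta|\le\rho_S(\zeta)\le|D'U\zeta|.
\end{equation}
For a weight $m$ on $[0,\infty)$ and $f\in L^2(\rd)$ set
\[ \|f\|_m=\sup_{R\in\SR}\ \operatorname*{ess\,sup}_{x\in\rd}\ m(|x|)\,|\mu(R)f(x)|. \]
When $d=1$ this measures the decay of all fractional Fourier transforms of $f$. Conditions on such transforms were used in \cite{TG} to describe Pilipovi\'c spaces. We call $m(t)=(1+t)^Ne^{at^\theta}$ \emph{admissible} if
\[ a=0,\ N>d,\qquad\text{or}\qquad a>0,\ 0<\theta\le2,\ N\ge0. \]

\begin{theorem}\label{main}
Let $m$ be admissible and $g,\gamma\in L^2(\rd)\setminus\{0\}$. There exists $C>0$ such that
\begin{equation}\label{new}
|K_S(w,z)|\le\frac{C\,(\det\Sigma)^{-1/2}}{m(\rho_S(w-Sz))},\qquad S\in\Sp,\quad z,w\in\rdd,
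\end{equation}
if and only if $\|g\|_m$ and $\|\gamma\|_m$ are finite. In that case one can take $C=C_{d,m}\|g\|_m\|\gamma\|_m$.
\end{theorem}

Schwartz functions have finite norm for every polynomial weight, so the theorem contains \eqref{old}. By \eqref{comp}, it also identifies all windows for which \eqref{old} holds with a given $N>d$. The threshold $d$ cannot be lowered: the equivalence is false for $d/2<N<d$ (Proposition \ref{thresh}). We do not settle the case $N=d$.

The hardest range is $a>0$, $\theta<2$. There, phase-space estimates of the kind used in \cite{CNT} lose a power of $\rho_S$. We remove this loss with a second estimate, in which the windows are rotated according to the point $(z,w)$.

Next we turn to conditions on a window and its Fourier transform only. Let $E_{\theta,\eps}$ be the Banach space of functions with $|f(x)|+|\hat f(x)|\le Ce^{-\eps|x|^\theta}$. For $g,\gamma\in E_{\theta,\eps}$, Cordero, Giacchi, Pucci and Trapasso \cite[Theorem 1.4]{CGPT}, \cite[Theorem 3]{Corr} obtained
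\begin{equation}\label{cgpt}
|K_S(w,z)|\le C(\det\Sigma)^{-1/2}e^{-\delta|D'U(w-Sz)|^\theta}.
\end{equation}
Their coefficient is $\delta=\eps/4$ if $\theta=2$, any $\delta<2^{1-3\theta/2}\eps$ if $1<\theta<2$, and any $\delta<d^{-1/2}2^{(\theta-7)/2}\eps$ if $\theta\le1$. To state the optimal rates, put $|(x,\xi)|_*=\max\{|x|,|\xi|\}$ and
\[ \Phi_S(\zeta)=\min\bigl\{|u|_*^\theta+|v|_*^\theta:\ u,v\in\rdd,\ Su-v=\zeta\bigr\}. \]

\begin{theorem}\label{GS}
\emph{(i)} Let $0<\theta<2$, $0<\delta<\eps$ and $g,\gamma\in E_{\theta,\eps}$. There is $C>0$ such that, for all $S,z,w$,
\[ |K_S(w,z)|\le C(\det\Sigma)^{-1/2}e^{-\delta\Phi_S(w-Sz)}. \]
If $\delta>\eps$, then for every fixed $S$ and $\zeta\neq0$ there are $g,\gamma\in E_{\theta,\eps}$ for which this bound fails along the ray $w-Sz=t\zeta$, $t>0$.

\emph{(ii)} Let $0<\eps<\pi$, $\eps_*=\pi\eps/(\pi+\sqrt{\pi^2-\eps^2})$ and $g,\gamma\in E_{2,\eps}$. There is $C>0$ such that
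\begin{align}
|\mu(R)g(x)|&\le Ce^{-\eps_*|x|^2},&& R\in\SR,\ x\in\rd,\label{vem}\\
|K_S(w,z)|&\le C(\det\Sigma)^{-1/2}e^{-\eps_*\rho_S(w-Sz)^2},&& S\in\Sp,\ z,w\in\rdd.\label{gau}
\end{align}
In neither estimate can $\eps_*$ be replaced by a larger number.
\end{theorem}

To compare with \eqref{cgpt}, note that $D'U$ and $D'US$ are contractions. Hence $|D'U\zeta|\le|u|+|v|$ when $Su-v=\zeta$, and
\[ \Phi_S(\zeta)\ge2^{-\theta/2}\min\{1,2^{1-\theta}\}\,|D'U\zeta|^\theta. \]
For $\theta\le1$ we thus get \eqref{cgpt} with any $\delta<2^{-\theta/2}\eps$. For $1<\theta<2$ the coefficient of \cite{Corr} corresponds to the worst case, while for $S=\sigma I\oplus\sigma^{-1}I$ and $\zeta=(\sigma x,0)$ the ratio $\Phi_S(\zeta)/|D'\zeta|^\theta$ tends to $1$ as $\sigma\to\infty$. For $\theta=2$ we get $\delta=\eps_*/2>\eps/4$.

For the rotations generated by the harmonic oscillator, \eqref{vem} is the endpoint estimate conjectured by Vemuri \cite{Vem}. It was proved outside a discrete set of times in \cite{KOR}, and for all times when $d=1$ in \cite{RR}. See \cite{ACM,Cha,GT} for related work. We know of no earlier proof for all times when $d\ge2$.

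Finally we consider the modulation spaces $M^p$ and $M^\infty_{v_s}$, recalled in Section \ref{sec mod}. The modulus of the Gabor matrix depends only on $w-Sz$:
\[ |K_S(w,z)|=k_S(w-Sz),\qquad k_S(\zeta):=|\la\mu(S)g,\pi(\zeta)\gamma\ra|. \]

\begin{theorem}\label{mod}
\emph{(i)} Let $1\le p,q\le r\le\infty$ and $1/p+1/q\ge1$. Uniformly in $S\in\Sp$,
\[ \sup_{g,\gamma\ne0}\frac{\|k_S\|_{L^r}}{\|g\|_{M^p}\|\gamma\|_{M^q}}\asymp(\det\Sigma)^{\max\{\frac12-\frac1p,\ \frac12-\frac1q,\ \frac1r-\frac12\}}. \]

\emph{(ii)} If $s>d$ and $g,\gamma\in M^\infty_{v_s}$, then \eqref{old} holds with $N=s-d$. This exponent cannot be increased. If $s\le d$, then \eqref{old} can fail even with $N=0$.
\end{theorem}

In \cite[Theorem 1.2 and Remark 3.1]{CNT}, the first bound is proved for $1/p+1/q=1+1/r$ with the exponent $1/2$, and the second for $s>2d$ with $N=s-2d$.

Section 2 contains the background and three lemmas. The theorems are proved in Section 3, and Section 4 treats two Schr\"odinger propagators.

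\section{Preliminaries}

\subsection{Notation}
We use $\cF f(\xi)=\hat f(\xi)=\int e^{-2\pi ix\cdot\xi}f(x)\,dx$ and the Gaussian $\phi(x)=2^{d/4}e^{-\pi|x|^2}$. Constants implicit in $\lesssim$ and $\asymp$ never depend on $S$ or on points of phase space. A \emph{phase} is a constant of modulus one.

\subsection{Symplectic matrices and metaplectic operators}
The facts below can be found in \cite{Fol,Gro}; for the Euler decomposition see \cite[Section 2.2]{CNT}. Up to phases, $\mu$ is a unitary representation of $\Sp$ and $\mu(S)\pi(z)=\pi(Sz)\mu(S)$. The last identity is exact for $\tilde\pi(x,\xi)=e^{-\pi ix\cdot\xi}\pi(x,\xi)$. If $S$ is block lower triangular with upper left block $A$, then
\begin{equation}\label{tri}
|\mu(S)f(y)|=|\det A|^{-1/2}|f(A^{-1}y)|.
\end{equation}
The group $\SR$ acts transitively on spheres, and its operators fix $\phi$ up to a phase. They include, up to phases, the partial Fourier transforms and $\cF=\mu(J)$, where $J(x,\xi)=(\xi,-x)$. Clearly $\|\mu(R)f\|_m=\|f\|_m$ for $R\in\SR$.

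The Wigner distribution $Wf(x,\xi)=\int f(x+y/2)\overline{f(x-y/2)}e^{-2\pi iy\cdot\xi}dy$ satisfies
\begin{equation}\label{wig}
W(\mu(S)f)=Wf\circ S^{-1},\quad W(\pi(z)f)=Wf(\cdot-z),\quad |\la f,h\ra|^2=\int Wf\,Wh.
\end{equation}

Given $S$ and $\zeta$, we work with the affine plane
\[ \Lambda=\{X=(u,v)\in\bR^{4d}:\ Su-v=\zeta\} \]
and its $2d$-dimensional surface measure $\cH$. One has
\[ \dist((u,v),\Lambda)=\rho_S(\zeta+v-Su),\qquad \det(I+SS^\top)^{1/2}=\prod_j(\sigma_j+\sigma_j^{-1})\asymp\det\Sigma. \]
In particular $\Lambda$ lies at distance $\rho:=\rho_S(\zeta)$ from the origin.

Two changes of variables will be useful. First, $k_S(\zeta)$ equals $k_D(U\zeta)$ computed with the windows $\mu(V)g,\mu(U)\gamma$, and $\rho_S(\zeta)=\rho_D(U\zeta)$. For rotation invariant hypotheses we may therefore take $S=D$. Then, for $\zeta=(x,\xi)$,
\begin{equation}\label{rho}
\rho^2=\sum_{j=1}^d\rho_j^2,\qquad \rho_j^2=\frac{x_j^2}{1+\sigma_j^2}+\frac{\xi_j^2}{1+\sigma_j^{-2}}.
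\end{equation}
Second, taking adjoints and using $D^{-1}=J^{-1}DJ$ gives
\begin{equation}\label{sym}
|\la\mu(D)g,\pi(x,\xi)\gamma\ra|=|\la\mu(D)\hat\gamma,\pi(-\Sigma\xi,\Sigma^{-1}x)\hat g\ra|.
\end{equation}
This substitution preserves $\rho$, exchanges $|x_j|/\sigma_j$ with $|\xi_j|$, and transforms $\Lambda$ by $(u,v)\mapsto(Jv,Ju)$.

\subsection{Modulation spaces}\label{sec mod}
With $v_s(z)=(1+|z|)^s$, the spaces $M^p$ and $M^\infty_{v_s}$ consist of the tempered distributions for which
\[ \|f\|_{M^p}=\|V_\phi f\|_{L^p},\qquad\|f\|_{M^\infty_{v_s}}=\|v_sV_\phi f\|_{L^\infty} \]
are finite. These norms are invariant under $\mu(\SR)$. We have the inversion formula $f=V_\phi^*V_\phi f=\int V_\phi f(u)\pi(u)\phi\,du$, and $V_\phi^*:L^p\to M^p$ is bounded \cite[Chapter 11]{Gro}. We also need a known bound (cf.\ \cite{CN}):
\begin{equation}\label{bil}
\|V_\gamma h\|_{L^r}\lesssim\|h\|_{M^t}\|\gamma\|_{M^q},\qquad 1\le t,q\le r,\quad 1/t+1/q\ge1.
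\end{equation}
Indeed, the allowed triples $(1/t,1/q,1/r)$ form the convex hull of $(1,0,0)$, $(0,1,0)$, $(1,1,0)$, $(1,1,1)$ and $(\frac12,\frac12,\frac12)$. At these points \eqref{bil} follows from the inversion formula and the orthogonality relations. Multilinear Riesz--Thorin interpolation, applied with $h=V_\phi^*F$ and $\gamma=V_\phi^*G$, gives the rest.

\subsection{Technical lemmas}
The first lemma restates, in terms of $\Lambda$, the two reductions used in \cite{CNT}.

\begin{lemma}\label{lem1}
For $g,\gamma\in L^2(\rd)$,
\begin{gather}
k_S(\zeta)^2=\det(I+SS^\top)^{-1/2}\int_\Lambda Wg(u)W\gamma(v)\,d\cH,\label{A}\\
|\la\mu(S)\phi,\pi(\zeta)\phi\ra|=2^{d/2}\det(I+SS^\top)^{-1/4}e^{-\pi\rho^2},\label{B}\\
k_S(\zeta)\lesssim(\det\Sigma)^{-1/2}\int_{\bR^{4d}}|V_\phi g(u)||V_\phi\gamma(v)|\,e^{-\pi\dist((u,v),\Lambda)^2}du\,dv.\label{C}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{wig}, $k_S(\zeta)^2=\int Wg(u)W\gamma(Su-\zeta)\,du$. The parametrization $u\mapsto(u,Su-\zeta)$ of $\Lambda$ has Jacobian $\det(I+SS^\top)^{1/2}$, which gives \eqref{A}. Since $W\phi(u)=2^de^{-2\pi|u|^2}$, \eqref{B} follows. For \eqref{C}, expand both windows by the inversion formula and apply \eqref{B} at $\zeta+v-Su$.
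\end{proof}

\begin{lemma}\label{lem2}
Let $0<\theta\le2$, $b>0$, $n\ge0$ and $\Psi=\min_\Lambda(|u|^\theta+|v|^\theta)$. Then
\[ \int_\Lambda(1+|X|)^ne^{-b(|u|^\theta+|v|^\theta)}d\cH\lesssim(1+\rho)^{n+2d}e^{-b\Psi}. \]
\end{lemma}
\begin{proof}
The region $|X|^\theta\le4\rho^\theta$ has measure $\lesssim\rho^{2d}$, so its contribution is as claimed. The point of $\Lambda$ nearest to the origin shows that $\Psi\le2\rho^\theta$. Outside the region we therefore have $|u|^\theta+|v|^\theta\ge|X|^\theta\ge\Psi+|X|^\theta/2$. The integral of $(1+|X|)^ne^{-b|X|^\theta/2}$ is bounded uniformly over all $2d$-planes.
\end{proof}

For the last lemma put $D_j=\diag(\sigma_j,\sigma_j^{-1})$ and $\zeta_j=(x_j,\xi_j)$.

\begin{lemma}\label{lem3}
Let $n_1,\dots,n_d$ be unit vectors in $\bR^2$. Set $\kappa_j=|D_jn_j|$, $\kappa=\diag(\kappa_1,\dots,\kappa_d)$ and $P_j=n_j\cdot\zeta_j/\kappa_j$. Then
\[ k_D(\zeta)\le\|g\|_m\|\gamma\|_m(\det\kappa)^{-1/2}\int_{\rd}\frac{dy}{m(|P+\kappa^{-1}y|)\,m(|y|)}. \]
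\end{lemma}
\begin{proof}
Let $Q_j,R_j\in\mathrm{SO}(2)$ have first rows $n_j$ and $D_jn_j/\kappa_j$. The first row of $Q_jD_jR_j^{-1}$ is then $(\kappa_j,0)$. Letting $Q_j,R_j$ act on the planes $(x_j,\xi_j)$, we obtain $Q,R\in\SR$ such that $QDR^{-1}$ is block lower triangular with upper left block $\kappa$. The position component of $Q\zeta$ is $\kappa P$. By \eqref{tri},
\begin{align*}
k_D(\zeta)&=|\la\mu(QDR^{-1})\mu(R)g,\pi(Q\zeta)\mu(Q)\gamma\ra|\\
&\le(\det\kappa)^{-1/2}\int|\mu(R)g(\kappa^{-1}y)|\,|\mu(Q)\gamma(y-\kappa P)|\,dy.
\end{align*}
Now translate $y$ by $\kappa P$.
\end{proof}

\section{Proof of the main results}

We begin with necessity, which holds for general weights.

\begin{proposition}\label{nec}
Let $m$ be positive, continuous and nondecreasing, and let $g,\gamma\in L^2(\rd)\setminus\{0\}$ satisfy \eqref{new}. Then $\|g\|_m$ and $\|\gamma\|_m$ are finite.
\end{proposition}
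\begin{proof}
Let $R_1,R_2\in\SR$, $g_1=\mu(R_1)g$ and $\gamma_2=\mu(R_2)\gamma$. Apply \eqref{new} with $S=R_2^{-1}(\sigma I\oplus\sigma^{-1}I)R_1$, $\sigma\ge1$, and $w-Sz=R_2^{-1}(\sigma x,\xi)$. By \eqref{rho}, it reads
\[ \Bigl|\int g_1(x+y/\sigma)\overline{\gamma_2(y)}e^{-2\pi iy\cdot\xi}dy\Bigr|\le\frac{C}{m\bigl((1+\sigma^{-2})^{-1/2}|(x,\xi)|\bigr)}. \]
As $\sigma\to\infty$, $g_1(x+y/\sigma)\overline{\gamma_2(y)}$ tends to $g_1(x)\overline{\gamma_2(y)}$ in $L^2(\rdd)$. By Plancherel's theorem and passage to a subsequence, $|g_1(x)||\hat\gamma_2(-\xi)|\le C/m(|(x,\xi)|)$ almost everywhere. The Fourier transform and the reflection can be absorbed in $R_2$. Hence, for all $R_1,R_2$,
\[ |\mu(R_1)g(x)|\,|\mu(R_2)\gamma(\xi)|\le C/m(|(x,\xi)|)\quad\text{a.e.} \]
Taking $R_2=I$ gives $\|g\|_m\|\gamma\|_{L^\infty}\le C$, and taking $R_1=I$ gives $\|g\|_{L^\infty}\|\gamma\|_m\le C$.
\end{proof}

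The next estimate loses a polynomial factor, but it involves $\Psi$, which may be much larger than $\rho^\theta$.

\begin{proposition}\label{lossy}
Let $m$ be admissible with $a>0$, and $\|g\|_m,\|\gamma\|_m\le1$. With $\Psi$ as in Lemma \ref{lem2},
\[ k_S(\zeta)\lesssim(\det\Sigma)^{-1/2}(1+\rho)^{2d}e^{-a\Psi}. \]
\end{proposition}
\begin{proof}
Given $u\in\rdd$, choose $R\in\SR$ with $Ru=(x,0)$, so that $|x|=|u|$. Since $Wg(u)=W(\mu(R)g)(x,0)$,
\begin{equation}\label{wbound}
|Wg(u)|\le\int_{\rd}\frac{dy}{m(|x+y/2|)\,m(|x-y/2|)}.
\end{equation}

Suppose $\theta\ge1$. By convexity, $|x+y/2|^\theta+|x-y/2|^\theta\ge2\max\{|x|,|y|/2\}^\theta$. Splitting the integral at $|y|=4|x|$ gives $|Wg(u)|\lesssim(1+|u|)^de^{-2a|u|^\theta}$. The same holds for $\gamma$, and we conclude by \eqref{A} and Lemma \ref{lem2}.

Suppose $\theta<1$. The same rotation and the subadditivity of $|\cdot|^\theta$ give
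\[ |V_\phi g(u)|\le\int e^{-a|y|^\theta}\phi(y-x)\,dy\lesssim e^{-a|u|^\theta}, \]
and likewise for $\gamma$. In \eqref{C} write $(u,v)=(u_0,v_0)+Y$, with $(u_0,v_0)\in\Lambda$ and $Y$ normal to $\Lambda$. Then $|u|^\theta+|v|^\theta\ge|u_0|^\theta+|v_0|^\theta-2|Y|^\theta$. Integrate in $Y$ and apply Lemma \ref{lem2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only sufficiency remains. We may assume $S=D$ and $\|g\|_m=\|\gamma\|_m=1$, and we must show that
\begin{equation}\label{goal}
k_D(\zeta)\lesssim(\det\Sigma)^{-1/2}/m(\rho).
\end{equation}
Since $1/m(|\cdot|)$ is integrable, $k_D(\zeta)\le(\det\Sigma)^{-1/2}\|g\|_{L^\infty}\|\gamma\|_{L^1}\lesssim(\det\Sigma)^{-1/2}$. So we may also assume that $\rho$ exceeds a large constant depending only on $d$ and $m$.

\smallskip
\emph{Case 1: $a=0$, $N>d$.} By \eqref{rho} and \eqref{sym}, we may assume that $r:=|x_j|/(2\sigma_j)\ge\rho/\sqrt{8d}$ for some $j$. Write $g=g_1+g_2$, where $g_1(t)$ is supported in $|t_j|\ge r$ and $g_2(t)$ in $|t_j|<r$. Then
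\[ |\la\mu(D)g_1,\pi(\zeta)\gamma\ra|\le(\det\Sigma)^{-1/2}\|g_1\|_{L^\infty}\|\gamma\|_{L^1}\lesssim(\det\Sigma)^{-1/2}r^{-N}. \]
For $g_2$ we apply the partial Fourier transform $\cF'$ in all variables except the $j$th. It commutes with the cutoff, so $|\cF'g_2|\le|\cF'g|$. It turns $\mu(D)$ into the dilation by the diagonal matrix $\kappa$ with $\kappa_j=\sigma_j$ and $\kappa_i=\sigma_i^{-1}$ for $i\neq j$. Thus, for a vector $b$ with $b_j=x_j$,
\[ |\la\mu(D)g_2,\pi(\zeta)\gamma\ra|\le(\det\kappa)^{-1/2}\int_{|y_j|<\sigma_jr}|\cF'g(\kappa^{-1}y)|\,|\cF'\gamma(y-b)|\,dy. \]
On the domain of integration $|y-b|\ge\sigma_jr$. The right side is therefore at most
\[ (\det\kappa)^{1/2}\|\cF'g\|_{L^1}(\sigma_jr)^{-N}\lesssim\sigma_j^{1-N}(\det\Sigma)^{-1/2}r^{-N}. \]
Since $N>1$, this proves \eqref{goal}.

\smallskip
\emph{Case 2: $a>0$, $\theta=2$.} We have $|x+y/2|^2+|x-y/2|^2=2|x|^2+|y|^2/2$ and $1+|x|\le(1+|x\pm y/2|)(1+|y|)$. So \eqref{wbound} gives $|Wg(u)|\lesssim m(|u|)^{-2}$, and likewise for $\gamma$. On $\Lambda$ we have $(1+|u|)(1+|v|)\ge1+\rho$. By \eqref{A},
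\[ k_D(\zeta)^2\lesssim(\det\Sigma)^{-1}(1+\rho)^{-2N}\int_\Lambda e^{-2a|X|^2}d\cH\lesssim(\det\Sigma)^{-1}m(\rho)^{-2}. \]

\smallskip
\emph{Case 3: $a>0$, $0<\theta<2$.} Put
\[ \ell=\rho^{1-\theta/2},\qquad\lambda=\rho^\eta,\qquad\eta=\tfrac18\min\{\theta,2-\theta\}. \]
Changing $\rho^2$ by $O(\ell^2)$ changes $m(\rho)$ by a bounded factor, and $\lambda$ will absorb logarithms.

\emph{Step 1: where Proposition \ref{lossy} is not enough.} If $a\Psi\ge a\rho^\theta+(N+2d)\log(1+\rho)$, that proposition gives \eqref{goal}. Otherwise there is $X=(u,v)\in\Lambda$ with $|u|^\theta+|v|^\theta\le\rho^\theta+C\log\rho$. By \eqref{sym} we may assume $|v|\le|u|$. Concavity of $t^{\theta/2}$ gives $|X|^\theta\le|u|^\theta+\frac\theta2|v|^\theta$, so
\[ \rho^\theta\le|X|^\theta\le\rho^\theta+C\log\rho-(1-\theta/2)|v|^\theta. \]
For large $\rho$ it follows that
\[ |v|\le\lambda,\qquad|X|^2-\rho^2\le\lambda^2\ell^2. \]
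Write $u=(u',u'')$ and $v=(v',v'')$, so that $x_j=\sigma_ju_j'-v_j'$ and $\xi_j=\sigma_j^{-1}u_j''-v_j''$. From \eqref{rho},
\[ |X|^2-\rho^2=\sum_{j=1}^d\frac{(u_j'+\sigma_jv_j')^2}{1+\sigma_j^2}+\sum_{j=1}^d\frac{(u_j''+\sigma_j^{-1}v_j'')^2}{1+\sigma_j^{-2}}. \]
Hence $|u_j'|\le3\sigma_j\lambda\ell$ and $|u_j''|\le3\lambda\ell$, and so
\begin{equation}\label{loc}
|x_j|\le4\sigma_j^2\lambda\ell,\qquad|\xi_j|\le3\lambda\ell/\sigma_j+\lambda.
\end{equation}
Let $B=\{j:|\xi_j|>\ell\}$ and $T=\sum_{j\in B}\sigma_j^2$. Since $\lambda\le\ell/2$, \eqref{loc} gives $\sigma_j\le6\lambda$ for $j\in B$. In particular $T\lesssim\lambda^2$.

\emph{Step 2: choice of the rotations.} We use Lemma \ref{lem3}. For $j\notin B$ take $n_j=(1,0)$. Then $\kappa_j=\sigma_j$ and $P_j=x_j/\sigma_j$, so by \eqref{rho} and \eqref{loc}
\[ P_j^2\ge\rho_j^2-\ell^2,\qquad|P_j|/\kappa_j\le4\lambda\ell. \]
For $j\in B$ take $n_j=D_j^{-2}\zeta_j/|D_j^{-2}\zeta_j|$. Then $\kappa_j\ge\sigma_j^{-1}$ and $P_j=|D_j^{-1}\zeta_j|$, that is, $P_j^2=x_j^2/\sigma_j^2+\sigma_j^2\xi_j^2$. Therefore
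\[ P_j^2\ge\rho_j^2+\tfrac12\sigma_j^2\ell^2,\qquad P_j/\kappa_j\le|x_j|+\sigma_j^2|\xi_j|\lesssim\lambda^3\ell. \]
Altogether,
\begin{gather}
|P|^2\ge\rho^2-d\ell^2+\tfrac12T\ell^2,\qquad|\kappa^{-1}P|\lesssim\lambda^3\ell,\label{P}\\
(\det\kappa)^{-1/2}\le(\det\Sigma)^{-1/2}\prod_{j\in B}\sigma_j.\label{det}
\end{gather}
We now show that the gain $T\ell^2$ in \eqref{P} pays for the extra product in \eqref{det}.

\emph{Step 3: the integral.} Let $|y|\le2\rho$. By \eqref{P},
\[ |P+\kappa^{-1}y|^2\ge|P|^2-2|\kappa^{-1}P||y|\ge\rho^2+h_+-h_-, \]
where $h_+=T\ell^2/2$ and $h_-=d\ell^2+C\lambda^3\ell|y|$. Both are $o(\rho^2)$, because $3\eta<\theta/2$. On $[\rho^2/2,3\rho^2/2]$ the derivative of $t^{\theta/2}$ is comparable to $\ell^{-2}$. Thus $|P+\kappa^{-1}y|\ge\rho/\sqrt2$ and, for some $c>0$,
\[ |P+\kappa^{-1}y|^\theta\ge\rho^\theta+cT-C-C\lambda^3|y|/\ell. \]
Moreover $|y|\le(2\rho)^{\max\{1-\theta,0\}}(1+|y|^\theta)$, so
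\[ \lambda^3|y|/\ell\lesssim\rho^{3\eta-\min\{\theta,2-\theta\}/2}(1+|y|^\theta)=\rho^{-\eta}(1+|y|^\theta). \]
For large $\rho$ we conclude that
\[ m(|P+\kappa^{-1}y|)\,m(|y|)\gtrsim m(\rho)\,e^{acT}e^{a|y|^\theta/2},\qquad|y|\le2\rho. \]
The region $|y|>2\rho$ contributes at most $\int_{|y|>2\rho}m(|y|)^{-1}dy\lesssim m(\rho)^{-1}e^{-c'\rho^\theta}$ for some $c'>0$, and $acT\le c'\rho^\theta$ for large $\rho$. Lemma \ref{lem3} and \eqref{det} now give
\[ k_D(\zeta)\lesssim(\det\Sigma)^{-1/2}m(\rho)^{-1}\prod_{j\in B}\sigma_je^{-ac\sigma_j^2}. \]
The product is bounded, and \eqref{goal} follows.
\end{proof}

In the counterexamples we use the uniform boundedness principle in the following form: a pointwise bounded family of continuous sesquilinear forms on a Banach space is bounded in norm. The first one relies on the classical random-sign argument of Salem and Zygmund.

\begin{proposition}\label{thresh}
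Let $m(t)=(1+t)^N$ with $d/2<N<d$. There are $g,\gamma$ with $\|g\|_m,\|\gamma\|_m<\infty$ for which \eqref{new} fails already at $S=I$.
\end{proposition}
\begin{proof}
As $N>d/2$, the norm $\|\cdot\|_m$ defines a Banach space embedded in $L^2$. If the claim were false, we would have
\begin{equation}\label{false}
|\la\pi(z)g,\gamma\ra|\lesssim(1+|z|)^{-N}\|g\|_m\|\gamma\|_m.
\end{equation}
Fix $L$ so large that $\sum_{n\in L\mathbb Z^{2d}\setminus\{0\}}e^{-\pi|n|^2/2}\le1/2$. For large $r$ let $G=\sum\epsilon_n\tilde\pi(n)\phi$, where $\epsilon_n=\pm1$ and the sum is over $n\in L\mathbb Z^{2d}$ with $|n|\le r$. The Gram matrix is diagonally dominant, so $\|G\|_{L^2}^2\gtrsim r^{2d}$ for every choice of signs.

For $R\in\SR$ we have $|\mu(R)G(x)|=|\sum\epsilon_n\tilde\pi(Rn)\phi(x)|$. The points $Rn$ are separated and lie in a ball of radius $r$, so $\sum|\tilde\pi(Rn)\phi(x)|^2\lesssim r^d$. For $|x|\le2r$ the sum is Lipschitz in $(R,x)$, with constant bounded by a power of $r$. Hoeffding's inequality and a union bound over a net of polynomial size give signs for which
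\[ |\mu(R)G(x)|\lesssim(r^d\log r)^{1/2},\qquad R\in\SR,\ |x|\le2r. \]
For $|x|>2r$ we have $|\mu(R)G(x)|\lesssim r^{2d}e^{-\pi|x|^2/4}$. If $|z|=r$, both $g=G$ and $\gamma=\pi(z)G$ therefore have norm $\lesssim r^{N+d/2}(\log r)^{1/2}$. Then \eqref{false} gives $r^{2d}\lesssim r^{N+d}\log r$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GS}]
(i) For $\eta>0$ and $s,t\ge0$ we have $(s+t)^\theta\le(1+\eta)s^\theta+C_\eta t^\theta$. Since $\theta<2$, this gives
\[ |V_\phi g(x,\xi)|\lesssim\int e^{-\eps|y|^\theta}\phi(y-x)\,dy\lesssim e^{-\delta'|x|^\theta},\qquad\delta'=\eps/(1+\eta). \]
The same argument for $\hat g$ gives decay in $\xi$. Thus $|V_\phi g(u)|\lesssim e^{-\delta'|u|_*^\theta}$, and likewise for $\gamma$. Put $n(X)=|u|_*^\theta+|v|_*^\theta$. Comparing $X$ with its projection on $\Lambda$, we get
\[ \Phi_S(\zeta)\le(1+\eta)n(X)+C\dist(X,\Lambda)^\theta. \]
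Choose $\eta$ so that $\delta''=\delta'-(1+\eta)\delta>0$. The integrand in \eqref{C} is then $\lesssim e^{-\delta\Phi_S(\zeta)}e^{-\delta''n(X)}$, and the estimate follows.

Now let $\delta>\eps$, fix $S$ and $\zeta\ne0$, and let $(u,v)$ attain $\Phi_S(\zeta)>0$. The same elementary inequality gives $\|\pi(tu)\phi\|_{E_{\theta,\eps}}\lesssim e^{(1+\eta)\eps t^\theta|u|_*^\theta}$, and similarly for $v$. On the other hand
\[ |\la\mu(S)\pi(tu)\phi,\pi(t\zeta)\pi(tv)\phi\ra|=|\la\mu(S)\phi,\phi\ra|>0. \]
Taking $(1+\eta)\eps<\delta$, we see that the forms $e^{\delta\Phi_S(t\zeta)}\la\mu(S)g,\pi(t\zeta)\gamma\ra$ are unbounded in norm as $t\to\infty$. They are therefore unbounded at some pair $g,\gamma$.

\smallskip
(ii) As in \cite{Vem}, we apply the Phragm\'en--Lindel\"of principle to the Bargmann transform $\cB g$. This is an entire function on $\mathbb C^d$, with $|\cB g(x+iy)|=e^{\pi(|x|^2+|y|^2)/2}|V_\phi g(x,-y)|$ \cite[Section 3.4]{Gro}. In place of complex lines through the origin we use a family of hyperbolas, suggested by the analytic discs of complex interpolation \cite{Sem}.

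Put $\alpha=\eps/\pi$ and $\nu=\sqrt{(1-\alpha)/(1+\alpha)}=\tan\omega$, with $0<\omega<\pi/4$. A Gaussian convolution, applied to $g$ and to $\hat g$, gives $|V_\phi g(u)|\lesssim e^{-\pi\alpha|u|_*^2/(1+\alpha)}$. That is,
\begin{equation}\label{barg}
|\cB g(x+iy)|\le C_0\exp\Bigl(\frac\pi2\min\bigl\{\nu^2|x|^2+|y|^2,\ |x|^2+\nu^2|y|^2\bigr\}\Bigr).
\end{equation}
For $p,q\in\rd$ and $\tau\ne0$ in the sector $|\arg\tau|\le\pi/4-\omega$, define
\[ z(\tau)=e^{i\pi/4}\tau p+e^{-i\pi/4}\tau^{-1}q,\qquad Q(\tau)=\nu\bigl(\tau^2|p|^2+\tau^{-2}|q|^2\bigr). \]
Write $z(\tau)=x+iy$ and $t=|\tau|$. On the lower boundary ray, $x=\cos\omega\,(tp+q/t)$ and $y=\sin\omega\,(tp-q/t)$. The terms in $p\cdot q$ cancel, and
\[ \nu^2|x|^2+|y|^2=2\sin^2\omega\,\bigl(t^2|p|^2+t^{-2}|q|^2\bigr)=\operatorname{Re}Q(\tau). \]
On the upper ray the sine and cosine are exchanged, and $|x|^2+\nu^2|y|^2=\operatorname{Re}Q(\tau)$. By \eqref{barg}, the holomorphic function $h(\tau)=\cB g(z(\tau))e^{-\pi Q(\tau)/2}$ is bounded by $C_0$ on both rays.

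In the variable $s=\log\tau$ the sector is a strip of width less than $\pi/2$, and $|h|\le C\exp(Ce^{2|\operatorname{Re}s|})$. The Phragm\'en--Lindel\"of principle gives $|h(1)|\le C_0$. Now $z(1)$ is an arbitrary point of $\mathbb C^d$, and $Q(1)=\nu|z(1)|^2$. Hence
\[ |\cB g(z)|\le C_0e^{\pi\nu|z|^2/2},\qquad z\in\mathbb C^d. \]

The function $F(w)=\cB g(w/\sqrt\nu)$ is thus $O(e^{\pi|w|^2/2})$, and satisfies the reproducing formula $F(z)=\int F(w)e^{\pi z\cdot\bar w-\pi|w|^2}dw$. Evaluating at $\sqrt\nu z$,
\[ \cB g(z)=\int_{\mathbb C^d}F(w)e^{-\pi(1-\nu/2)|w|^2}\,e^{\pi\sqrt\nu z\cdot\bar w-\pi\nu|w|^2/2}\,dw. \]
Up to a phase, the last exponential is the Bargmann transform of $\pi(\sqrt\nu u)\phi$, where $u=(\operatorname{Re}w,-\operatorname{Im}w)$. Since $\cB$ is injective on $L^2$,
\[ g=\int_{\rdd}A(u)\,\pi(\sqrt\nu u)\phi\,du,\qquad|A(u)|\le C_0e^{-\pi(1-\nu)|u|^2/2}. \]
Applying $\mu(R)$ rotates $u$ and multiplies $A(u)$ by a phase, so it preserves this bound. Therefore
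\[ |\mu(R)g(x)|\lesssim\int_{\rd}e^{-\pi(1-\nu)|y|^2/2-\pi|x-\sqrt\nu y|^2}dy\asymp e^{-\pi\frac{1-\nu}{1+\nu}|x|^2}. \]
As $\pi(1-\nu)/(1+\nu)=\eps_*$, this is \eqref{vem}. Theorem \ref{main} then gives \eqref{gau}.

For optimality we use the chirped Gaussian of \cite{Vem}. Let $\beta=\sqrt{1-\alpha^2}$ and $g(x)=e^{-\pi(\alpha+i\beta)|x|^2}$. Then $g\in E_{2,\eps}$, and $Wg(x,\xi)$ is a multiple of $\exp(-2\pi(|x|^2+2\beta x\cdot\xi+|\xi|^2)/\alpha)$. A rotation $R$ by $\pi/4$ in each plane $(x_j,\xi_j)$ diagonalizes this form. Integrating in $\xi$, we find, for the appropriate orientation,
\[ |\mu(R)g(x)|=ce^{-\pi(1-\beta)|x|^2/\alpha}=ce^{-\eps_*|x|^2}. \]
So \eqref{vem} is optimal, and by Proposition \ref{nec} so is \eqref{gau}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mod}]
(i) Put $\Delta=\det\Sigma$. By \eqref{B},
\begin{equation}\label{gnorm}
\|\mu(S)^{\pm1}\phi\|_{M^p}\asymp\Delta^{1/p-1/2}.
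\end{equation}
The kernel of $V_\phi\mu(S)V_\phi^*$ is therefore bounded by $C\Delta^{-1/2}$, and its rows and columns have $L^1$ norm at most $C\Delta^{1/2}$. The operator is also a contraction on $L^2$. Apply the Riesz--Thorin theorem on the two triangles in the $(1/p,1/t)$ plane with vertices $(1,0)$, $(\frac12,\frac12)$ and either $(0,0)$ or $(1,1)$. This gives
\[ \|\mu(S)g\|_{M^t}\lesssim\Delta^{\max\{\frac12-\frac1p,\ \frac1t-\frac12\}}\|g\|_{M^p},\qquad p\le t, \]
as in \cite{Cauli,CNT} for $t=p'$ and $t=p$. Take $t=\min\{r,q'\}$, which is at least $p$. Then \eqref{bil} with $h=\mu(S)g$ gives the upper bound. The three lower bounds follow from \eqref{gnorm} by testing on $(g,\gamma)=(\mu(S)^{-1}\phi,\phi)$, $(\phi,\mu(S)\phi)$ and $(\phi,\phi)$.

\smallskip
(ii) We may take $S=D$. In \eqref{C}, use $v_{-s}(u+Y)\le v_{-s}(u)v_s(Y)$ and integrate in the directions normal to $\Lambda$. This gives
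\[ k_D(\zeta)\lesssim\Delta^{-1/2}\int_\Lambda v_{-s}(u)v_{-s}(v)\,d\cH. \]
Parametrize $\Lambda$ by $(u'',v')$, through $u'=\Sigma^{-1}(x+v')$ and $v''=\Sigma^{-1}u''-\xi$. The Jacobian is at most $2^d$. At each point of $\Lambda$, either $|u|\ge\rho/2$ or $|v|\ge\rho/2$. The first set contributes at most a constant times
\[ \int_{\rd}(1+\rho+|u''|)^{-s}du''\int_{\rd}(1+|v'|)^{-s}dv'\lesssim(1+\rho)^{d-s}, \]
and the second is symmetric. This proves \eqref{old} with $N=s-d$.

For sharpness, \eqref{B} gives
\[ |V_\phi[\phi(r\,\cdot)](x,\xi)|\lesssim r^{-d}e^{-\pi(|x|^2+|\xi|^2/r^2)/2},\qquad r\ge1. \]
Fix a unit vector $e\in\rd$, put $r_n=2^n$, and let $g=\sum_{n\ge1}r_n^{d-s}\phi(r_n(\cdot-r_ne))$. Since $v_s(x,\xi)\lesssim r_n^s(1+|x-r_ne|)^s(1+|\xi|/r_n)^s$, we have
\[ v_s(x,\xi)|V_\phi g(x,\xi)|\lesssim\sum_ne^{-|x-r_ne|^2}\lesssim1. \]
So $g\in M^\infty_{v_s}$. But $g\gtrsim r_n^{d-s}$ near $r_ne$. By Proposition \ref{nec}, \eqref{old} fails for every $N>s-d$ and every $\gamma\neq0$. Finally, $\sum_n\phi(r_n\cdot)$ is an unbounded function in $L^2\cap M^\infty_{v_d}$, by the same bound for $V_\phi[\phi(r\,\cdot)]$. Proposition \ref{nec} with $m=1$ gives the last assertion.
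\end{proof}

\section{Applications to the free particle and the harmonic oscillator}

The free propagator $e^{i(t/2\pi)\triangle}$ corresponds to $S_t(x,\xi)=(x+2t\xi,\xi)$. Here $\det\Sigma\asymp(1+|t|)^d$, and inverting $I+S_tS_t^\top$ gives, for $z=(z_1,z_2)$ and $w=(w_1,w_2)$,
\[ \rho_t^2:=\rho_{S_t}(w-S_tz)^2=\frac{|w_2-z_2|^2}{2}+\frac{|w_1-z_1-t(w_2+z_2)|^2}{2(1+t^2)}. \]
For admissible $m$, Theorem \ref{main} reads
\[ |\la e^{i(t/2\pi)\triangle}\pi(z)g,\pi(w)\gamma\ra|\lesssim\|g\|_m\|\gamma\|_m\frac{(1+|t|)^{-d/2}}{m(\rho_t)}. \]
The first term of $\rho_t^2$ keeps the frequency within distance about one of its initial value. The second describes transport at the mean of the two group velocities $2z_2$ and $2w_2$, with a width of order $1+|t|$.

For $f\in E_{2,\eps}$ with $0<\eps<\pi$, \eqref{vem} and \eqref{wbound} give $|Wf(u)|\lesssim e^{-2\eps_*|u|^2}$. Let $M$ be the upper left block of $SS^\top$. Integrating $Wf\circ S^{-1}$ in the frequency variable, we obtain
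\[ |\mu(S)f(x)|\lesssim(\det M)^{-1/4}e^{-\eps_*\,x\cdot M^{-1}x},\qquad S\in\Sp. \]
Since $M\le\sigma_1^2I$, this raises the confinement rate $\eps\sigma_1^{-2}/4$ of \cite[Theorem 3]{Corr} to $\eps_*\sigma_1^{-2}$. For the free particle $M=(1+4t^2)I$. For the oscillator with Hamiltonian $(|x|^2+|\xi|^2)/2$ the flow consists of rotations, so $M=I$. In Vemuri's notation, an initial rate $\eps=\pi\tanh2b$ thus yields the rate $\eps_*=\pi\tanh b$ at all times and in every dimension.

\end{document}
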